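\documentclass[twoside]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\con}{con}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\def\NN{\mathbb N}
\def\ZZ{\mathbb Z}
\def\QQ{\mathbb Q}
\def\FF{\mathbb F}
\def\tree{\mathcal T}
\def\cY{\mathcal Y}

\begin{document}

\title[Simplicity without an independence property]{Normal subgroups of closed groups of automorphisms of trees: simplicity without an independence property}
\author{Claude}
\date{Autonomous unpublished manuscript}


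\begin{abstract}
To every closed group $G$ of automorphisms of a locally finite tree we attach a normal subgroup $G^*$, defined in terms of open subgroups alone. We prove that any cocompact subgroup normalised by $G^*$, closed or not, contains $G^*$. No independence property, compact generation or topological simplicity is assumed. The simplicity theorem of Banks, Elder and Willis for closed groups is a consequence. For topologically simple groups with $G^*\neq 1$ we obtain a necessary and sufficient condition for abstract simplicity, and we determine exactly which groups occur as the largest proper quotient. We also show that Property $P_k$ cannot be replaced by Property H of M\"oller and Vonk, even for vertex-transitive groups.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Groups acting on trees supply many of the known simple totally disconnected, locally compact groups. Such a group can be simple in two senses. It is \emph{topologically simple} if it has no proper non-trivial closed normal subgroup, and \emph{(abstractly) simple} if it has no proper non-trivial normal subgroup at all. To prove the first it is enough to approximate elements by products of commutators. For the second they must be written exactly, and on trees this has usually been done with the help of an independence property.

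Let $G$ be a closed group of automorphisms of a locally finite tree that stabilises no proper subtree and no end. What is known about its normal subgroups includes the following.
\begin{itemize}
\item If $G$ has Property $P_k$, then every non-trivial subgroup normalised by a certain open subgroup $G^{+_k}$ contains $G^{+_k}$, which is therefore simple or trivial. This is the main theorem of Banks, Elder and Willis \cite[Theorem 7.3]{BEW}. The case $k=1$ is due to Tits \cite{Tits}.
\item If fixators of semi-trees are non-trivial (Property H), then the closure $G^{++}$ of the group $S$ that they generate is topologically simple, by M\"oller and Vonk \cite{MV}. Garrido and Reid \cite{GR} showed that the derived subgroup of $S$ is simple, even when $G$ is not closed; see also \cite{LB}.
\item If $G$ is transitive on ends, then the intersection $G^{(\infty)}$ of its open subgroups of finite index is topologically simple, by Burger and Mozes \cite{BM}.
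\item A dense subgroup normalised by the \emph{Tits core} $G^\dagger$, the group generated by the closures of the contraction groups, contains $G^\dagger$. Hence $G^\dagger$ is simple or trivial when $G$ is topologically simple. This was proved for all totally disconnected, locally compact groups by Caprace, Reid and Willis \cite{CRW1}. In \cite{CRW2} they pass from topological to abstract simplicity for compactly generated groups, under hypotheses on the compact open subgroups.
\end{itemize}

In this article we prove a theorem of the same shape as that of Banks, Elder and Willis which applies to \emph{every} closed group of automorphisms of a locally finite tree. Let $\Res(O)$ denote the intersection of the open normal subgroups of a group $O$, and put
\[
G^*=\bigcup\,\{\Res(O) : O \text{ is a compactly generated open subgroup of } G\}.
\]
When $G$ has finitely many orbits this is $\bigcap_k G^{+_k}$. Our main result, Theorem~\ref{thm:main}, states that \emph{every cocompact subgroup of $G$ normalised by $G^*$ contains $G^*$}. The subgroup need not be closed, and in particular it may be dense. Thus every normal subgroup $N$ of every closed group satisfies $(\overline N)^*\le N\le\overline N$.

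The groups $G^{+_k}$ and $G^{++}$ are often not compactly generated, and the theorem determines their normal subgroups in that case too. Let $M$ be closed and topologically simple with $M^*\ne1$. Theorem~\ref{thm:simple} shows that $M^*$ is simple and lies in every non-trivial normal subgroup, and that $M$ is simple if and only if one of the groups $\Res(O)$ is open. It also shows that $M/M^*\cong Q/\bigcup_n Q_n$, where $Q$ is a second countable profinite group and $(Q_n)$ is an ascending sequence of closed normal subgroups with dense union. For groups with Property H this identifies the amount of independence that is really needed: $G^{++}$ is simple if and only if finitely many fixators of semi-trees topologically generate an open subgroup of it (Corollary~\ref{cor:H}). Under Property $P_k$, two fixators suffice.

These results are sharp. Every group of the form $Q/\bigcup_nQ_n$ occurs as $M/M^*$ for some $M$ with Property H (Theorem~\ref{thm:realise}). Moreover, there is a closed vertex-transitive group on the $5$-regular tree, with Property H, in which all the groups $G^{+_k}$ coincide with $G^{++}$ and are topologically simple but not simple (Theorem~\ref{thm:T5}).

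The sections are arranged as follows. Section~\ref{sec:prelim} fixes terminology and collects the results that we quote. The group $G^*$ is introduced in Section~\ref{sec:core}. In Section~\ref{sec:comm} we construct compact subgroups that consist of products of a bounded number of commutators and that generate a dense subgroup of $\Res(O)$. In Section~\ref{sec:char} we pass from this dense subgroup to the whole of $\Res(O)$ by gluing characters along the tree. The main theorem and its consequences for simplicity are proved in Section~\ref{sec:simple}, and the two constructions are given in Section~\ref{sec:construct}.

Several ideas come from earlier work. The plan of locating a commensurated compact subgroup inside a normal subgroup, and then studying what remains, is that of \cite{CRW2}, whose Appendix B treats locally quasi-primitive groups acting on trees. The successive approximation in Proposition~\ref{prop:comm} is modelled on the classical proof that a finitely generated pro-$p$ group has closed derived subgroup \cite[Chapter 1]{DDMS}. The groups in Section~\ref{sec:construct} are variations on the universal groups of \cite{BM}, and conditions on the signs of local permutations were used by Radu \cite{Radu}. Topologically simple groups that are not simple were already known among increasing unions of compact groups; see \cite{Willis} and \cite[Example 1.1]{CRW2}.

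\section{Preliminaries}\label{sec:prelim}

Throughout, $\tree$ is a locally finite tree and $\Aut(\tree)$ carries the topology of pointwise convergence on the vertex set $V(\tree)$. Subgroups are not assumed to be closed unless this is stated. We put $\NN=\{1,2,\dots\}$ and $[g,h]=ghg^{-1}h^{-1}$. For an edge $(v,w)$, the \emph{semi-tree} $\tree_{(v,w)}$ is the component containing $w$ that is left when the edge is deleted.

For $G\le\Aut(\tree)$ we write $G_v$ for the stabiliser of $v$, and $\Fix_G(Y)$ for the fixator (pointwise stabiliser) of $Y$. We put $G_v^{[n]}=\Fix_G(B(v,n))$, where $B(v,n)$ is the ball of radius $n$ in $\tree$. If $G$ is closed, these groups are compact and open, and for each $v$ they form a base of identity neighbourhoods. If $v$ and $w$ are adjacent then $G_v^{[n+1]}\le G_w^{[n]}$.

A subgroup $H$ of a closed group $G$ is \emph{cocompact} if $G=HC$ for some compact set $C$. Dense subgroups, subgroups of finite index and subgroups with finitely many orbits on $V(\tree)$ are all cocompact.

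\begin{lemma}\label{lem:subtree}
Let $G\le\Aut(\tree)$ be closed, let $H$ be a cocompact subgroup and let $O$ be a compactly generated open subgroup. Then there is an $O$-invariant subtree $X$ such that $H\cap O$ has finitely many orbits on $V(X)$.
\end{lemma}

\begin{proof}
Fix a vertex $v$ and a compact symmetric generating set $\Sigma$ of $O$ containing $1$. The subtree $Y$ spanned by $\Sigma.v$ is finite, and $X=\bigcup_{g\in O}g.Y$ is connected. The group $G$ is a finite union of double cosets $Hg_iO_v$. For those that meet $O$ we may take $g_i\in O$, and then $O$ is the union of the corresponding sets $(H\cap O)g_iO_v$. So every orbit of $H\cap O$ on $V(X)$ meets one of the finite sets $g_iO_v.V(Y)$.
\end{proof}

\subsection{Independence properties}

We call $G\le\Aut(\tree)$ \emph{geometrically dense} if $\tree$ has more than two ends and $G$ stabilises neither a proper non-empty subtree nor an end.

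For an edge $e=(v,w)$ put $F_{k,e}=\Fix_G(B(v,k)\cap B(w,k))$. As in \cite{BEW}, $G^{+_k}$ is the subgroup generated by all the $F_{k,e}$. By \cite[Corollary 6.4]{BEW}, a closed group has \emph{Property $P_k$} if and only if
\begin{equation}\label{eq:Pk}
F_{k,e}=\Fix_{F_{k,e}}(\tree_{(v,w)})\,\Fix_{F_{k,e}}(\tree_{(w,v)})\quad\text{for every edge }e=(v,w).
\end{equation}
A geometrically dense group has \emph{Property H} if some semi-tree has a non-trivial fixator. In that case every semi-tree does \cite[Lemma 4]{MV}. We write $S(G)$ for the subgroup generated by the fixators of semi-trees, and $G^{++}$ for its closure.

\begin{lemma}[{\cite[Lemme 4.4]{Tits}, \cite[Proposition 2.3]{CW}, \cite[Lemma 3]{MV}}]\label{lem:dense}
Let $G$ be geometrically dense. Then every non-trivial normal subgroup of $G$ is geometrically dense and has trivial centraliser in $\Aut(\tree)$. Every edge lies on the axis of a translation in $G$.
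\end{lemma}

\begin{theorem}[{\cite[Theorem 6]{MV}}]\label{thm:MV}
If $G$ is closed and geometrically dense and has Property H, then $G^{++}$ is topologically simple.
\end{theorem}

\subsection{Characters}

By a \emph{character} we mean a homomorphism to $\QQ/\ZZ$ with open kernel. An abelian profinite group with only finitely many characters is finite. We shall need two ways of extending characters.

\begin{lemma}\label{lem:extend}
Let $A$ be an open central subgroup of a profinite group $B$, and let $\Lambda$ be a finite group of automorphisms of $B$ preserving $A$. In the group of $\Lambda$-invariant characters of $A$, those that extend to $\Lambda$-invariant characters of $B$ form a subgroup of finite index.
\end{lemma}

\begin{proof}
Let $A_0$ be generated by the elements $\lambda(a)a^{-1}$ with $a\in A$ and $\lambda\in\Lambda$. Then $A/A_0$ is central and of finite index in $E=(B/A_0)\rtimes\Lambda$, so $[E,E]$ is finite by Schur's theorem. The invariant characters of $A$ factor through $A/A_0$, and those that vanish on the finite group $(A/A_0)\cap[E,E]$ form a subgroup of finite index. Each of these extends to a homomorphism $E/[E,E]\to\QQ/\ZZ$, because $\QQ/\ZZ$ is divisible. The resulting homomorphism on $B$ is $\Lambda$-invariant, and its kernel is open because $A$ is open.
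\end{proof}

\begin{lemma}\label{lem:glue}
Let a group $R$ act without inversions on a tree $X$. Let $\chi_v:R_v\to\QQ/\ZZ$, for $v\in V(X)$, be homomorphisms such that
\begin{enumerate}
\item $\chi_v=\chi_w$ on $R_v\cap R_w$ whenever $v$ and $w$ are adjacent; and
\item $\chi_{g.v}(gxg^{-1})=\chi_v(x)$ for all $g\in R$ and $x\in R_v$.
\end{enumerate}
Then there is a homomorphism $R\to\QQ/\ZZ$ that extends every $\chi_v$.
\end{lemma}

\begin{proof}
By \cite[\S I.5.4, Theorem 13]{Serre}, $R$ is generated by the groups $R_v$, with $v$ in a set of orbit representatives, together with elements $t_e$ indexed by the edges of the quotient graph. Besides the relations of the $R_v$, the defining relations either involve only the $t_e$, or have the form $t_ext_e^{-1}=y$ with $x\in R_v$, $y\in R_w$ and $t_e.v$ adjacent to $w$. In the latter case $\chi_v(x)=\chi_{t_e.v}(y)=\chi_w(y)$. So there is a homomorphism that kills each $t_e$ and extends $\chi_v$ for each representative $v$. By (2) it extends all the $\chi_v$.
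\end{proof}

\section{The residual core of a group of automorphisms}\label{sec:core}

The \emph{discrete residual} $\Res(O)$ of a topological group $O$ is the intersection of its open normal subgroups; see \cite{CM,Reid}. It is closed and normal in $O$, and $O\le O'$ implies $\Res(O)\le\Res(O')$.

\begin{definition}
The \emph{residual core} $G^*$ of a closed group $G\le\Aut(\tree)$ is the union of the groups $\Res(O)$, where $O$ runs over the compactly generated open subgroups of $G$.
\end{definition}

The union is directed, so $G^*$ is a subgroup. It is normalised by every automorphism of $\tree$ that normalises $G$. Recall that the \emph{contraction group} $\con(g)$ consists of those $x\in G$ for which $g^nxg^{-n}\to1$ as $n\to\infty$.

\begin{proposition}\label{prop:basic}
Let $G\le\Aut(\tree)$ be closed and let $v\in V(\tree)$.
\begin{enumerate}
\item There are compactly generated open subgroups $G_v\le O_1\le O_2\le\cdots$ with $G^*=\bigcup_n\Res(O_n)$.
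\item If $O$ is an open subgroup and $g\in O$, then $\overline{\con(g)}\le\Res(O)$. In particular $G^\dagger\le G^*$.
\item If $G$ has finitely many orbits on $V(\tree)$, then $G^*=\Res(G)=\bigcap_kG^{+_k}=G^{(\infty)}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $O_n$ be generated by the compact open set $\{g\in G:d(v,g.v)\le n\}$. Every compactly generated subgroup lies in some $O_n$.

(2) Let $N$ be open and normal in $O$, and let $x\in\con(g)$. Then $g^nxg^{-n}\in N$ for some $n$, so $x\in N$.

(3) Here $G$ is compactly generated, so $G^*=\Res(G)$. Each $G^{+_k}$ is open and normal. Conversely, if $k$ is large then a given open normal subgroup contains $G_w^{[k-1]}$ for all $w$, and hence contains $G^{+_k}$. This gives the second equality. Since $G^{+_k}$ is generated by elements that fix vertices, the quotient graph $G^{+_k}\backslash\tree$ is a tree \cite[\S I.5.4]{Serre}. The group $G/G^{+_k}$ acts on it with finite stabilisers and finitely many orbits, so it is virtually free \cite[\S II.2.6]{Serre} and hence residually finite. This gives the third equality.
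\end{proof}

\section{Coherent systems and commutators}\label{sec:comm}

The following notation is used in this section and the next. Let $G\le\Aut(\tree)$ be closed, let $X$ be a $G$-invariant subtree, and let $H\le G$ have finitely many orbits on $V(X)$. All vertices are taken in $X$, but balls are still taken in $\tree$. Put $R=\Res(G)$. Our aim is to show that if $R$ normalises $H$ then $R\le H$.

Choose a finite set $F$ of representatives for the $H$-orbits on $V(X)$. Let $u_1,\dots,u_d$ be the vertices of $X$ adjacent to at least one vertex of $F$, and write
\[
u_i=h_i.v_i\qquad(h_i\in H,\ v_i\in F).
\]
Put $\Gamma=\langle h_1,\dots,h_d\rangle$. Every neighbour of a vertex of $\Gamma.F$ lies in $\Gamma.F$, so $\Gamma.F=V(X)$.

Let $F^+=F\cup\{u_1,\dots,u_d\}$ and $U=\Fix_G(F^+)$. Fix an integer $r\ge1$ that is at least the diameter of $F^+$. Then
\begin{equation}\label{eq:U}
G_v^{[r]}\le U\le G_v\qquad\text{for all }v\in F^+.
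\end{equation}

\begin{definition}
A \emph{system} is a family $W=(W_v)_{v\in V(X)}$ of closed subgroups $W_v\le G_v^{[r]}$ such that $W_{g.v}=gW_vg^{-1}$ for all $g\in G$. We write $W_v^\flat=W_v\cap G_v^{[r+1]}$. The system is \emph{open} if every $W_v$ is open in $G$, and \emph{coherent} if $W_v^\flat\le W_w$ whenever $v$ and $w$ are adjacent.
\end{definition}

In any system, $W_v$ and $W_v^\flat$ are normal in $G_v$. Systems are compared and intersected vertex by vertex. The system $(G_v^{[r]})$ is open and coherent, and so is the intersection of any two open coherent systems. Let $L$ be the intersection of all the open coherent systems. Then $L$ is a coherent system, and
\[
P=\langle L_v:v\in V(X)\rangle
\]
is a normal subgroup of $G$, which need not be closed.

\begin{lemma}\label{lem:L}
Let $n\ge r+2$.
\begin{enumerate}
\item There is an open coherent system $W$ with $W_v\le L_vG_v^{[n]}$ for all $v$.
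\item For such a system and for adjacent $v,w$, the open subgroup $W_{vw}=W_v^\flat\cap W_w^\flat$ satisfies $W_v=L_vW_{vw}$ and $L_v\cap W_{vw}=L_w\cap W_{vw}$.
\item $\overline P=R$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) As $W$ runs over the open coherent systems, the compact groups $W_v$ form a downward directed family with intersection $L_v$. One of them therefore lies in the open subgroup $L_vG_v^{[n]}$. Choose such a system for each $v\in F$ and take the intersection.

(2) As $L_v\le W_v$, we have $W_v=L_v(W_v\cap G_v^{[n]})$. The second factor lies in $W_v^\flat\le W_w$ and in $G_w^{[r+1]}$, and hence in $W_{vw}$. Next, $L_v\cap W_{vw}\le L_v^\flat\le L_w$, and the same holds with $v$ and $w$ exchanged.

(3) If $N$ is open and normal in $G$, then $(N\cap G_v^{[r]})$ is an open coherent system, so $P\le N$. Thus $\overline P\le R$. For $W$ as in (1), part (2) gives $PW_v=PW_{vw}=PW_w$ for adjacent $v$ and $w$. The open subgroup $PW_v$ is therefore independent of $v$, and so it is normal in $G$. Hence $R\le PW_v\le PG_v^{[n]}$. Since $n$ may be arbitrarily large, $R\le\overline P$.
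\end{proof}

The next proposition takes the place of the commutator lemmas \cite[Lemme 4.3]{Tits} and \cite[Lemma 7.1]{BEW}, which depend on an independence property.

\begin{proposition}\label{prop:comm}
Let $w\in F$. Every element of $L_w$ can be written as
\[
[h_1,y_1][h_2,y_2]\cdots[h_d,y_d]\qquad\text{with }y_i\in L_{v_i}^\flat .
\]
\end{proposition}

\begin{proof}
For a system $Z$, let $D(Z)$ be the compact space $Z_{v_1}^\flat\times\dots\times Z_{v_d}^\flat$. For $y\in D(Z)$ put $\Phi(y)=[h_1,y_1]\cdots[h_d,y_d]$. By \eqref{eq:U}, the groups $Z_v$ and $Z_v^\flat$ with $v\in F^+$ are normal subgroups of $U$. Hence so is the product $Z_F$ of the groups $Z_v$ with $v\in F$. Each $[h_i,y_i]$ lies in $U$, because $h_iy_ih_i^{-1}\in Z_{u_i}^\flat$.

Fix an open coherent system $W$, and let $C=\Phi(D(W))$. This is a compact subset of $U$ containing $1$. We first prove that $L_w\subseteq C$.

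Given an open system $Z\le W$, define
\[
Z'_v=Z_v\prod_{u\text{ adjacent to }v}Z_u^\flat .
\]
The factors lie in $G_v^{[r]}$, and they are normalised by it because $r\geq1$. So $Z'_v$ is an open subgroup and $Z'$ is an open system. Since $W$ is coherent, $Z\le Z'\le W$. We claim that
\begin{equation}\label{eq:step}
CZ'_F=CZ_F .
\end{equation}
Let $y\in D(W)$ and put $c_i=[h_i,y_i]\in U$. If $z_i\in Z_{v_i}^\flat$ then $(z_1y_1,\dots,z_dy_d)\in D(W)$, and
\[
[h_i,z_iy_i]=(h_iz_ih_i^{-1})\,c_i\,z_i^{-1}.
\]
Here $z_i$ lies in the normal subgroup $Z_F$ of $U$, while $h_iz_ih_i^{-1}$ is an arbitrary element of $Z_{u_i}^\flat$. Therefore $CZ_F$ contains
\[
Z_{u_1}^\flat c_1\cdots Z_{u_d}^\flat c_d\,Z_F=\Phi(y)\,Z_{u_1}^\flat\cdots Z_{u_d}^\flat Z_F=\Phi(y)Z'_F .
\]
Thus $CZ'_F\subseteq CZ_F$. The opposite inclusion is clear, so \eqref{eq:step} holds.

The sequence $Z\le Z'\le Z''\le\cdots$ is eventually constant, because a system is determined by its terms on $F$ and each $Z_v$ has finite index in $W_v$. Its final value is an open coherent system, and so contains $L$. Repeated use of \eqref{eq:step} now gives $L_w\subseteq CZ_F$. Take $Z_v=W_v\cap G_v^{[n]}$ with $n\ge r$. Then $Z_F\le G_w^{[n-r]}$, and letting $n\to\infty$ gives $L_w\subseteq\overline C=C$.

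Finally, let $x\in L_w$. As $W$ runs over the open coherent systems, the sets $\{y\in D(W):\Phi(y)=x\}$ are compact and non-empty, and they form a downward directed family. They therefore have a common point, and this point lies in $D(L)$.
\end{proof}

\begin{corollary}\label{cor:P}
If $P$ normalises $H$ then $P\le H$.
\end{corollary}

\begin{proof}
For $y\in P$ we have $[h_i,y]=h_i(yh_i^{-1}y^{-1})\in H$. So $L_w\le H$ for all $w\in F$ by Proposition~\ref{prop:comm}. Every $L_v$ is an $H$-conjugate of one of these groups.
\end{proof}

\section{From a dense subgroup to the discrete residual}\label{sec:char}

We keep the notation of Section~\ref{sec:comm}, and fix a system $W$ as in Lemma~\ref{lem:L} with $n=r+2$. The first lemma shows that the difference between $P$ and $R$ is measured locally by a single abelian profinite group.

\begin{lemma}\label{lem:K}
There are a profinite group $K$, an action of $G$ on $K$ by continuous automorphisms, and continuous surjective homomorphisms $\pi_v:W_v\to K$ with kernel $L_v$, such that:
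\begin{enumerate}
\item $\pi_v=\pi_w$ on $W_{vw}$ whenever $v$ and $w$ are adjacent;
\item $\pi_{g.v}(gxg^{-1})=g.\pi_v(x)$ for all $g\in G$ and $x\in W_v$;
\item $R$ acts trivially on $K$, and $[R_v,W_v]\le L_v$ for every $v$;
\item $A=\pi_v(W_v\cap R)$ does not depend on $v$, and is a closed, central, $G$-invariant subgroup of $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v$ and $w$ be adjacent. By Lemma~\ref{lem:L}(2), the rule $xL_v\mapsto xL_w$ for $x\in W_{vw}$ defines an isomorphism of profinite groups $\tau_{vw}:W_v/L_v\to W_w/L_w$, with inverse $\tau_{wv}$. Let $K$ be the group of all $(k_v)\in\prod_vW_v/L_v$ such that $\tau_{vw}(k_v)=k_w$ for every edge. Since $X$ is a tree, each projection $K\to W_v/L_v$ is an isomorphism. Define $\pi_v$ using its inverse. Conjugation by $g\in G$ carries $W_v$, $L_v$ and $W_{vw}$ to the corresponding groups at $g.v$ and $g.w$. It therefore induces an automorphism of $K$, and (1) and (2) hold.

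Let $N$ be the kernel of the action. By (2), $N\cap G_v=\{g\in G_v:[g,W_v]\subseteq L_v\}$. This group is closed and contains $L_v$. Since $G_v$ is open, $N$ is closed. It contains $P$, and hence contains $R$. This proves (3).

Since $L_v\le R$, we have $W_v\cap R=L_v(W_{vw}\cap R)$, so $A$ is independent of $v$ by (1). It is compact, it is $G$-invariant by (2), and it is central by (3).
\end{proof}

\begin{lemma}\label{lem:finite}
The group $A$ has only finitely many $\Gamma$-invariant characters.
\end{lemma}

\begin{proof}
The group $J=R\Gamma$ has finitely many orbits on the vertices of $X$, and hence on its edges. Let $\Xi$ be the group of $\Gamma$-invariant characters of $A$. These are $J$-invariant by Lemma~\ref{lem:K}(3). Let $\Theta$ be the group of all tuples $(\chi,(\chi_v)_{v\in V(X)})$ in which $\chi\in\Xi$, each $\chi_v$ is a character of $R_v$, and
\begin{equation}\label{eq:Theta}
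\chi_v=\chi\circ\pi_v\ \text{ on }W_v\cap R,\qquad
\chi_{g.v}(gxg^{-1})=\chi_v(x)\ \text{ for }g\in J,\ x\in R_v .
\end{equation}
Note that $\chi_v$ then vanishes on $L_v$. It suffices to show that the image of $\Theta$ in $\Xi$ has finite index and that $\Theta$ is finite.

Let $v$ belong to a set of representatives for the $J$-orbits. By Lemma~\ref{lem:K}(3), the open subgroup $(W_v\cap R)/L_v$ of $R_v/L_v$ is central, and $G_v$ acts on $R_v/L_v$ through the finite group $G_v/W_v$. For $\chi\in\Xi$, the character $\chi\circ\pi_v$ of $(W_v\cap R)/L_v$ is $J_v$-invariant. Apply Lemma~\ref{lem:extend} at each of the finitely many representatives. This gives a subgroup of finite index in $\Xi$ such that, for $\chi$ in this subgroup, each $\chi\circ\pi_v$ extends to a $J_v$-invariant character $\chi_v$ of $R_v$. For $g\in J$ put $\chi_{g.v}(x)=\chi_v(g^{-1}xg)$. This is well defined, and \eqref{eq:Theta} holds by Lemma~\ref{lem:K}(2) and the $J$-invariance of $\chi$. So the image of $\Theta$ has finite index.

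For an element of $\Theta$ and an edge $e=(v,w)$, let $\delta_e$ be the character $\chi_v-\chi_w$ of $R_v\cap R_w$. By Lemma~\ref{lem:K}(1) it vanishes on the subgroup $R\cap W_{vw}$, which has finite index. So there are only finitely many possibilities for $\delta_e$. Letting $e$ run over representatives for the $J$-orbits of edges, we obtain a homomorphism from $\Theta$ to a finite group. We show that it is injective.

An element of the kernel has $\delta_e=0$ for every edge $e$, by \eqref{eq:Theta}. The group $R$ acts without inversions, since it lies in the open normal subgroup that preserves each part of the bipartition of $\tree$. By Lemma~\ref{lem:glue} there is a homomorphism $R\to\QQ/\ZZ$ extending all the $\chi_v$. Its kernel is open in $R$ and contains every $L_v$, so it contains $\overline P=R$. Hence every $\chi_v$ is zero, and so is $\chi$.
\end{proof}

\begin{proposition}\label{prop:R}
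If $R$ normalises $H$ then $R\le H$.
\end{proposition}

\begin{proof}
By Corollary~\ref{cor:P} and Lemma~\ref{lem:L}(3), $H\cap R$ contains the dense subgroup $P$ of $R$. It is therefore enough to show that $H\cap R$ is open in $R$.

Write $A$ additively, and consider the continuous homomorphism
\[
\beta:A^d\to A,\qquad\beta(a_1,\dots,a_d)=\sum_{i=1}^d(h_i.a_i-a_i).
\]
Its image is closed, and the characters of $A/\beta(A^d)$ are exactly the $\Gamma$-invariant characters of $A$. By Lemma~\ref{lem:finite}, $\beta(A^d)$ has finite index in $A$.

Fix a vertex $v$. Lemma~\ref{lem:K}(1), applied along the path from $v$ to $h_i.v$, shows that $\pi_v$ and $\pi_{h_i.v}$ agree on some open subgroup $V_i$ of $W_v\cap W_{h_i.v}$. Put
\[
V=R\cap W_v\cap\bigcap_ih_i^{-1}V_ih_i .
\]
This is an open subgroup of $R\cap W_v$. For $x\in V$, the commutator $[h_i,x]$ lies in $H\cap R\cap W_v$, and
\[
\pi_v([h_i,x])=\pi_{h_i.v}(h_ixh_i^{-1})-\pi_v(x)=h_i.\pi_v(x)-\pi_v(x).
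\]
So $\pi_v(H\cap R\cap W_v)$ contains $\beta(\pi_v(V)^d)$. The latter group is compact and of finite index in $A$, and hence is open in $A$. Since $H\cap R\cap W_v$ also contains $\ker\pi_v=L_v$, it is open in $R\cap W_v$, as required.
\end{proof}

\section{Simplicity}\label{sec:simple}

We can now prove the main theorem.

\begin{theorem}\label{thm:main}
Let $\tree$ be a locally finite tree and let $G\le\Aut(\tree)$ be closed. Then every cocompact subgroup of $G$ normalised by $G^*$ contains $G^*$.
\end{theorem}

\begin{proof}
Let $H$ be such a subgroup, and let $O$ be a compactly generated open subgroup of $G$. By Lemma~\ref{lem:subtree}, $H\cap O$ has finitely many orbits on the vertices of an $O$-invariant subtree. It is normalised by $\Res(O)\le G^*\cap O$. Proposition~\ref{prop:R}, applied to the closed group $O$, gives $\Res(O)\le H$. Now take the union over $O$.
\end{proof}

\begin{corollary}\label{cor:normal}
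Let $G\le\Aut(\tree)$ be closed.
\begin{enumerate}
\item Every normal subgroup $N$ of $G$ contains $(\overline N)^*$.
\item Suppose that $G$ has finitely many orbits on $V(\tree)$. Then $\bigcap_kG^{+_k}$ is the intersection of all normal subgroups with finitely many orbits, and is also the intersection of all subgroups of finite index.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), apply the theorem to the dense subgroup $N$ of $\overline N$. In (2), both intersections contain $G^*$ by the theorem, since a subgroup of finite index contains a normal one. Both are contained in $G^{(\infty)}$, so Proposition~\ref{prop:basic}(3) completes the proof.
\end{proof}

We turn to a topologically simple closed group $M$. By Proposition~\ref{prop:basic}(2), $M^*\ne1$ as soon as $M$ has a non-trivial contraction group. If $M$ is compactly generated and not discrete, then $M^*=\Res(M)=M$.

\begin{theorem}\label{thm:simple}
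Let $M\le\Aut(\tree)$ be closed and topologically simple, with $M^*\neq1$.
\begin{enumerate}
\item Every non-trivial subgroup of $M$ normalised by $M^*$ contains $M^*$. In particular $M^*$ is simple. If $M$ is normal in a geometrically dense group $G$, then the same holds for subgroups of $G$.
\item $M$ is simple if and only if $\Res(O)$ is open in $M$ for some compactly generated open subgroup $O$ of $M$.
\item There are a second countable profinite group $Q$ and closed normal subgroups $Q_1\le Q_2\le\cdots$ of $Q$, with dense union, such that $M/M^*\cong Q/\bigcup_nQ_n$.
\end{enumerate}
\end{theorem}

\begin{proof}
The group $M^*$ is non-trivial and normal in $M$, so it is dense in $M$.

(1) Let $H\le M$ be non-trivial and normalised by $M^*$. The normaliser of $\overline H$ in $M$ is closed and contains $M^*$, so $\overline H$ is normal in $M$. Thus $H$ is dense, and $M^*\le H$ by Theorem~\ref{thm:main}.

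Now let $H\le G$ be non-trivial and normalised by $M^*$. Since $M^*$ is normal in $G$, we have $[H,M^*]\le H\cap M$, and $[H,M^*]\ne1$ by Lemma~\ref{lem:dense}. So the first case applies to $H\cap M$.

(2) By (1), $M$ is simple if and only if $M=M^*$. If some $\Res(O)$ is open, then $M^*$ is open and dense, so it equals $M$. Conversely, take subgroups $O_n$ of $M$ as in Proposition~\ref{prop:basic}(1). If $M$ is the union of the closed subgroups $\Res(O_n)$, then one of them is open by the Baire category theorem.

(3) Put $Q=M_v$ and $Q_n=Q\cap\Res(O_n)$. Each $Q_n$ is closed and normal in $Q$, and $\bigcup_nQ_n=Q\cap M^*$. Since $Q$ is open and $M^*$ is dense, $Q\cap M^*$ is dense in $Q$ and $M=M^*Q$.
\end{proof}

When $M^\dagger\ne1$, part (1) gives $M^*=M^\dagger$, and the simplicity of this group is known from \cite{CRW1}. What is new in that case is its description by the closed groups $\Res(O)$, on which (2) and (3) depend.

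\begin{corollary}\label{cor:H}
Let $G\le\Aut(\tree)$ be closed and geometrically dense, with Property H.
\begin{enumerate}
\item $S(G)=(G^{++})^*$, and every non-trivial subgroup of $G$ normalised by $S(G)$ contains $S(G)$.
\item The closed subgroup generated by any finitely many fixators of semi-trees is contained in $S(G)$.
\item $G^{++}$ is simple if and only if one of the closed subgroups in \textup{(2)} is open in $G^{++}$.
\end{enumerate}
\end{corollary}

\begin{proof}
The group $M=G^{++}$ is topologically simple by Theorem~\ref{thm:MV}, and geometrically dense by Lemma~\ref{lem:dense}. Let $Y_1,\dots,Y_m$ be semi-trees. By Lemma~\ref{lem:dense} there are translations $g_j\in M$ such that $Y_j\subseteq g_j.Y_j$ and $\bigcup_{n\geq 0}g_j^n.Y_j=\tree$. Then $\Fix_G(Y_j)$ lies in the contraction group of $g_j$ in $M$. Put $O=\langle M_v,g_1,\dots,g_m\rangle$. By Proposition~\ref{prop:basic}(2), the closed subgroup generated by the $\Fix_G(Y_j)$ lies in $\Res(O)\le M^*$.

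In particular $S(G)$ is a non-trivial normal subgroup of $M^*$. Theorem~\ref{thm:simple}(1) now gives (1), and (2) follows. So $M$ is simple exactly when it equals its dense subgroup $S(G)$, which is the union of the countably many closed subgroups in (2). By the Baire category theorem this happens exactly when one of them is open.
\end{proof}

\begin{remark}\label{rem:BEW}
Let $G$ be closed and geometrically dense. Every semi-tree contains balls of every radius, so $S(G)\le G^{+_k}$ for all $k$. If $G$ has Property $P_k$, then \eqref{eq:Pk} gives $G^{+_k}=S(G)$. Thus Corollary~\ref{cor:H} contains \cite[Theorem 7.3]{BEW} for closed groups. The condition in (3) is then met by the two semi-trees of any one edge.
\end{remark}

\section{Constructing topologically simple groups}\label{sec:construct}

By Theorem~\ref{thm:simple}(1), the non-trivial normal subgroups of $M$ correspond to the normal subgroups of $M/M^*$. We first show that part (3) of that theorem is the only restriction on this quotient.

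\begin{theorem}\label{thm:realise}
Let $Q$ be a second countable profinite group, and let $Q_1\le Q_2\le\cdots$ be closed normal subgroups whose union $Q_\infty$ is dense. Then there are a locally finite tree $\tree$ and a closed, geometrically dense, topologically simple group $M\le\Aut(\tree)$ with Property H such that $M/M^*\cong Q/Q_\infty$.
\end{theorem}

\begin{proof}
\emph{The local action.} Choose open normal subgroups $N_m$ of $Q$, for $m\in\NN$, with trivial intersection. Let $\Omega_m$ be the finite vector space $\FF_2[Q/N_m]$, on which $Q$ acts by left multiplication, and let $\Omega$ be the disjoint union of the $\Omega_m$. The profinite group $E=(\prod_m\Omega_m)\rtimes Q$ acts on each $\Omega_m$ by affine maps. Its action on $\Omega$ is faithful and continuous, so we regard $E$ as a compact subgroup of $\Sym(\Omega)$. Let $\phi:E\to Q$ be the projection. For any $q\in Q$ and $\omega,\omega'\in\Omega_m$, some element of $\phi^{-1}(q)$ sends $\omega$ to $\omega'$.

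\emph{The group.} Let $\cY$ be the tree, not locally finite, whose undirected edges are coloured by $\Omega$ so that each colour occurs exactly once at each vertex. An edge has \emph{weight} $m$ if its colour lies in $\Omega_m$. An automorphism $g$ of $\cY$ induces at each vertex $y$ a permutation $\sigma(g,y)$ of the colours, and $\sigma(gh,y)=\sigma(g,h.y)\sigma(h,y)$.

Call a map $f:V(\cY)\to Q$ \emph{admissible} if $f(y)Q_m=f(y')Q_m$ whenever $(y,y')$ is an edge of weight $m$. Let $G$ consist of those $g\in\Aut(\cY)$ such that $\sigma(g,y)\in E$ for all $y$ and the map $f_g(y)=\phi(\sigma(g,y))$ is admissible. Such automorphisms preserve weights, and $f_{gh}(y)=f_g(h.y)f_h(y)$. Since the $Q_m$ are closed and normal, $G$ is a closed subgroup of $\Aut(\cY)$. It contains all colour-preserving automorphisms, so it is vertex-transitive and inverts every edge.

Let $f$ be admissible, let $y$ be a vertex and let $a\in E$ satisfy $\phi(a)=f(y)$. Then there is $g\in G_y$ with $\sigma(g,y)=a$ and $f_g=f$. Indeed, we can define $g$ outwards from $y$. On reaching a new vertex $z$, the image of exactly one edge at $z$ has been chosen, and it has the correct weight. So a suitable local permutation exists in $\phi^{-1}(f(z))$. If $a$ fixes the colour of $(y,y')$ and $f=1$ on $\cY_{(y,y')}$, then $g$ may be taken to fix that semi-tree.

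\emph{The tree.} Replace each vertex of $\cY$ by a ray. That is, let $\tree$ have vertex set $V(\cY)\times\NN$, join $(y,m)$ to $(y,m+1)$, and join $(y,m)$ to $(y',m)$ when $(y,y')$ is an edge of weight $m$. Then $\tree$ is a locally finite tree with infinitely many ends. The group of weight-preserving automorphisms of $\cY$ is topologically isomorphic to the group of automorphisms of $\tree$ that preserve the second coordinate. So $G$ is a closed subgroup of $\Aut(\tree)$, and $G_y$ is compact and open.

For each semi-tree $\cY'$ of $\cY$, the set $V(\cY')\times\NN$ spans a semi-tree of $\tree$, and every semi-tree of $\tree$ contains one of this kind. Hence each $G$-orbit meets every semi-tree of $\tree$, so $G$ stabilises no proper subtree. It stabilises no end, because it contains an inversion. Thus $G$ is geometrically dense. Put $S=S(G)$.

\emph{The quotient.} Fix $y\in V(\cY)$. The map $\psi:G_y\to Q$ given by $\psi(g)=f_g(y)$ is a continuous homomorphism. It is surjective because constant maps are admissible. We claim that
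\begin{equation}\label{eq:S}
S\cap G_y=\psi^{-1}(Q_\infty).
\end{equation}
For $g\in G$, the coset $f_g(z)Q_\infty$ does not depend on $z$, so it defines a homomorphism $G\to Q/Q_\infty$. An element that fixes a semi-tree has $\sigma(g,z)=1$ for some $z$. So $S$ lies in the kernel, which gives one inclusion.

For the other inclusion, suppose first that $g\in\ker\psi$ fixes an edge $(y,y')$. Let $g'$ agree with $g$ on $\cY_{(y,y')}$ and be the identity elsewhere. The map $f_{g'}$ is admissible because $f_g(y)=1$, so $g'\in G$. Both $g'$ and $g'^{-1}g$ fix a semi-tree, and so $g\in S$.

Next let $g\in\ker\psi$ be arbitrary, with $\sigma(g,y)=(a_1,a_2,\dots)\in\prod_m\Omega_m$. Choose $g_1\in\ker\psi$ with $\sigma(g_1,y)=(a_1,0,0,\dots)$. Both $g_1$ and $g_1^{-1}g$ fix an edge at $y$, so again $g\in S$. Thus $S$ contains the non-trivial group $\ker\psi$, and $G$ has Property H.

Finally let $q\in Q_m$, and choose an edge $(y,y')$ of weight $m$. The map equal to $1$ on $\cY_{(y,y')}$ and to $q$ elsewhere is admissible. So some $g\in G_y$ fixes this semi-tree and has $\psi(g)=q$. This proves \eqref{eq:S}.

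The map $\psi$ is open, so $S\cap G_y$ is dense in $G_y$. Hence $M=G^{++}$ contains $G_y$, and $M=SG_y$. By \eqref{eq:S}, $M/S\cong Q/Q_\infty$. The group $M$ has Property H. It is geometrically dense by Lemma~\ref{lem:dense} and topologically simple by Theorem~\ref{thm:MV}, and $M^*=S$ by Corollary~\ref{cor:H}.
\end{proof}

\begin{example}
Let $(B_m)$ be any sequence of finite groups. Take $Q=\prod_mB_m$ and $Q_n=B_1\times\dots\times B_n$. Then every non-principal ultraproduct of the $B_m$ is a quotient of the topologically simple group $M$. Constant sequences show that every finite group is a quotient of some such $M$.
\end{example}

The groups just constructed have infinitely many orbits on $\tree$. The next theorem shows that Property H cannot replace Property $P_k$ even for vertex-transitive groups.

\begin{theorem}\label{thm:T5}
There is a closed, vertex-transitive, geometrically dense group $G$ of automorphisms of the $5$-regular tree, with Property H, such that $G^{+_k}=G^{++}$ for all $k$ and this topologically simple group has a subgroup of index $2$.
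\end{theorem}

\begin{proof}
Let $\tree$ be the $5$-regular tree. Choose a height function $\rho:V(\tree)\to\ZZ$ such that every vertex $v$ has three \emph{upper} neighbours, of height $\rho(v)+1$, and two \emph{lower} neighbours, of height $\rho(v)-1$. Number the upper neighbours of each vertex by $1,2,3$. For an automorphism $g$ that preserves differences of heights, let $\varepsilon_g(v)\in\FF_2$ be the parity of the induced map from the upper neighbours of $v$ to those of $g.v$. Then
\begin{equation}\label{eq:cocycle}
\varepsilon_{gh}(v)=\varepsilon_g(h.v)+\varepsilon_h(v).
\end{equation}
When such an automorphism is built outwards from a vertex, the image of only one neighbour is prescribed at each new vertex, so both parities are available there. All the automorphisms needed below are obtained in this way.

Write $v\approx w$ if $\rho(v)=\rho(w)$ and no vertex on the path from $v$ to $w$ has smaller height. This is an equivalence relation, and it is respected by automorphisms that preserve differences of heights. Let $G$ consist of those such automorphisms $g$ for which $\varepsilon_g$ is constant on each $\approx$-class. By \eqref{eq:cocycle}, $G$ is a closed subgroup of $\Aut(\tree)$, and it is vertex-transitive.

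Let $M$ be the open subgroup of $G$ that preserves $\rho$, and let $M_0=\{g\in M:\varepsilon_g=0\}$. The stabiliser in $M_0$ of a vertex induces $\Alt(3)\times\Sym(2)$ on its neighbours. It fixes no neighbour, and hence no end. So $G$ is geometrically dense. Put $S=S(G)$, and note that $S\le M$.

We first show that $M_0\le S$. An element of $M_0$ that fixes an edge is the product of its restrictions to the two semi-trees, each extended by the identity, and these lie in $M_0$. An element of $M_0$ that fixes a vertex is a product of two elements of $M_0$ that each fix an edge. Now let $g\in M_0$ with $g.v\ne v$. The path from $v$ to $g.v$ has an interior vertex $x$ whose two neighbours on the path have the same height. Some $s\in(M_0)_x$ sends the neighbour nearer to $g.v$ to the neighbour nearer to $v$, and then $d(v,sg.v)<d(v,g.v)$. By induction $g\in S$. In particular $G$ has Property H.

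Next we show that $S$ is dense in $M$. Let $c$ be a class, let $v\in c$ and let $w$ be a lower neighbour of $v$. Then $c$ does not meet $\tree_{(v,w)}$. So there is $s_c\in G$ that fixes $\tree_{(v,w)}$ and for which $\varepsilon_{s_c}$ is the indicator function $1_c$. For $g\in M$, equation \eqref{eq:cocycle} gives $\varepsilon_{s_{g.c}\,g}=\varepsilon_g+1_c$. A given ball meets only finitely many classes, so there is $s\in S$ such that $\varepsilon_{sg}$ vanishes on that ball. Then $sg$ agrees on the ball with an element of $M_0\le S$. Hence $g\in\overline S$, and $G^{++}=M$. The group $G^{+_k}$ is closed and $S\le G^{+_k}\le M$, so $G^{+_k}=M$ as well. This group is topologically simple by Theorem~\ref{thm:MV}.

Finally, let $v_1,v_2,\dots$ be a path with $\rho(v_n)=-n$, and let $h\in M$. Consider the walk that goes up from $v_n$ to $v_1$, then to $h.v_1$, and then down to $h.v_n$. If $n$ is large, it never goes below height $-n$. So $h.v_n\approx v_n$ for all large $n$. By \eqref{eq:cocycle}, the map
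\[
M\longrightarrow\Big(\prod_{n}\FF_2\Big)\Big/\Big(\bigoplus_{n}\FF_2\Big),\qquad g\longmapsto(\varepsilon_g(v_n))_n ,
\]
is therefore a homomorphism. It is surjective, because every $\FF_2$-valued function of the height alone equals $\varepsilon_g$ for some $g\in M$. Its target is a non-zero vector space over $\FF_2$, so $M$ has a subgroup of index $2$.
\end{proof}

For this group, $G^*=G^{++}$ by Proposition~\ref{prop:basic}(3), and the simple group $S(G)$ is a normal subgroup of $G$ that is dense in $G^*$ but not equal to it. So the word `cocompact' in Theorem~\ref{thm:main} cannot be weakened to `non-trivial', even when $G$ is compactly generated and $G^*$ is open and topologically simple.

Two questions are not settled here. First, Theorem~\ref{thm:simple} says nothing when $M^*=1$. In that case all contraction groups are trivial, and every compactly generated open subgroup of $M$ has arbitrarily small compact open normal subgroups \cite[Corollary 4.1]{CM}. We do not know whether such a topologically simple group must have a simple normal subgroup. Secondly, we do not know which of the groups $Q/Q_\infty$ occur as $G^{++}/S(G)$ when $G$ is required to have finitely many orbits.

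\end{document}
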